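# Complementation duality for weight systems: all graphs and all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakorko and Zinova proved Lando's duality conjecture for the $\mathfrak{sl}_2$ weight system on permutation graphs. We prove the duality for all graphs, using explicit four-term invariants, at every value of the Casimir for which the weight system extends to such an invariant. One of these extensions was not known to exist, and its construction proves a conjecture of Fomichev, Karev, Pavutnitskiy and Usanov. We then obtain an extension of the full polynomial weight system that satisfies the duality for all graphs. Finally, we generalize the duality to every simple Lie algebra and characterize the finite-dimensional irreducible representations in which it holds.

## 1. Introduction

### Setting

Graphs are finite and simple, and $|G|$ is the number of vertices. For distinct vertices $u,v$, let $G'$ be $G$ with the adjacency $uv$ toggled. Let $\widetilde G$ be $G$ with $uz$ toggled for every neighbour $z\ne u$ of $v$. A graph invariant $f$ is a *4-invariant* if it satisfies all the four-term relations
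$$f(G)-f(G')=f(\widetilde G)-f(\widetilde G').$$

Let $\mathfrak g$ be a complex simple Lie algebra. Normalize its invariant form so that the highest root $\theta$ has $(\theta,\theta)=1$. For an orthonormal basis $x_i$, put $\Omega=\sum x_i\otimes x_i$ and $c=\sum x_i^2$. Placing $\Omega$ on each chord of a chord diagram $D$ and multiplying around the circle gives a central element $w_{\mathfrak g}(D)\in U(\mathfrak g)$.

We write $w=w_{\mathfrak{sl}_2}$; the normalization is that of [ZZ]. This weight system is multiplicative, takes values in $\mathbb Q[c]$, and depends only on the intersection graph of $D$ [CL]. Intersection graphs are called *circle graphs*.

Let $B\subseteq V(G)$ and $d=|B|$. Form $G_{B,n}$ by adding $n$ pairwise non-adjacent vertices, each with neighbourhood $B$. Form $G^B$ by toggling all adjacencies inside $B$. We say that $f$ **satisfies duality at $(G,B)$ with spectrum $(u_k)$** if there are $r_0,\dots,r_d$ such that, for all $n\ge0$,
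$$
f(G_{B,n})=\sum_{k=0}^d r_ku_k^n,\qquad
f\big((G^B)_{B,n}\big)=\sum_{k=0}^d(-1)^{d-k}r_ku_k^n. \tag{D}
$$
For $B=V(G)$, the graph $G_{B,n}$ is the join $(G,n)$ of $G$ with the edgeless graph $I_n$, and $G^B$ is the complement $\overline G$. We call $G$ a *permutation graph* if $(G,1)$ is a circle graph.

A *share* is a chord diagram $D$ whose circle is cut at two points into two arcs. Its *bridges* are the chords joining the two arcs; let $d$ be their number. Form $D_n$ by adding $n$ parallel chords between the cut points, and form $\overline D$ by reversing the first arc. On intersection graphs these are the two operations above, with $B$ the set of bridges. Duality at $D$ means (D) for $f(D_n)$ and $f(\overline D_n)$.

### Previous results

Building on [KZ], Zakorko and Zinova [ZZ] proved that $w$ satisfies (D) with $u_k=c-k(k+1)/2$ when $G$ is a permutation graph and $B=V(G)$. Their method works with shares and does not reach beyond circle graphs. They observed that Filippova's conditional values [Fi] for the non-permutation graph $C_5$ obey the same rule.

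Lando asked whether $w$ extends to a 4-invariant. It does on graphs with at most eight vertices [Kr]. Fomichev, Karev, Pavutnitskiy and Usanov [FKPU] showed that it does not in general. More precisely, they showed that $w|_{c=t}$ can extend only if
$$t\in\Sigma:=\{0,\ 3/4,\ 2,\ -3/16\}.$$
Their Casimir is half of ours. Extensions are known for $t=0$ (trivially), for $t=3/4$ [FK], and for $t=2$ (see [Me], and [FKPU], who credit Zakorko). For $t=-3/16$, an extension is conjectured in [FKPU] and computed there for graphs with at most ten vertices.

### New results

For an integer $N\ge0$, define
$$P_G(N)=\sum_{x}\ \prod_{uv\text{ an edge of }G}(-1)^{|x_u\cap x_v|},$$
where $x$ assigns a two-element subset $x_v\subseteq\{1,\dots,N\}$ to each vertex $v$.

**Theorem A.**

1. $P_G$ is a polynomial in $N$. It is a multiplicative 4-invariant, and it satisfies duality at every pair $(G,B)$, over $\mathbb Q[N]$, with spectrum $\binom N2-4k(N-2k)$.
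2. If $D$ has intersection graph $G$, then $w_{\mathfrak{sp}_{2\ell}}(D)$ acts in the oscillator representation as the scalar $(-16)^{-|G|}P_G(-2\ell)$.

**Theorem B.** For each $t\in\Sigma$, the weight system $w|_{c=t}$ extends to an explicit multiplicative 4-invariant $f_t$ that satisfies duality at every pair $(G,B)$, with spectrum $t-k(k+1)/2$. In particular, the extension conjectured in [FKPU] exists:
$$f_{-3/16}(G)=(-16)^{-|G|}P_G(-2).$$

Together with [FKPU], this shows that $w|_{c=t}$ extends to a 4-invariant if and only if $t\in\Sigma$.

**Theorem C.** There is a multiplicative graph invariant $W$ with values in $\mathbb Q[c]$ such that:

1. $W=w$ on circle graphs.
2. For every graph $G$,
$$W((G,n))=\sum_{k=0}^{|G|}r_k^G(c)\Big(c-\frac{k(k+1)}2\Big)^n,\qquad r_k^{\overline G}=(-1)^{|G|-k}r_k^G .$$
3. $W|_{c=t}=f_t$ for $t\in\Sigma$. Thus $W$ satisfies the four-term relations modulo $c(4c-3)(c-2)(16c+3)$.

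This is the Zakorko–Zinova theorem with no hypothesis on the graph. By [FKPU], no extension of $w$ satisfies the four-term relations at any further value of $c$. The construction of $W$ involves choices away from $\Sigma$, and we make no uniqueness claim for $W$ or for the $f_t$.

We next replace $\mathfrak{sl}_2$ by $\mathfrak g$. Let $S$ be the anti-automorphism of $U(\mathfrak g)$ with $S(x)=-x$ for $x\in\mathfrak g$. Call a two-sided ideal $J$ *admissible* if $S(J)=J$ and $\operatorname{gr}J$ is the ideal of the minimal nilpotent orbit. We use the following facts from [AB, §3].

- Every $\mathfrak g\neq\mathfrak{sl}_2$ has exactly one admissible ideal. Outside type $A$ it is the Joseph ideal.
- For $\mathfrak{sl}_2$, the admissible ideals are the ideals $(c-t)$, $t\in\mathbb C$.
- Under the adjoint action, $U(\mathfrak g)/J\cong\bigoplus_{k\ge0}V_{k\theta}$, where $V_\lambda$ is the irreducible module of highest weight $\lambda$.

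In particular, $w_{\mathfrak g}$ is scalar modulo $J$.

**Theorem D.** Let $\mathfrak g$ have dual Coxeter number $h^\vee$, and let $J$ be admissible. Then $w_{\mathfrak g}\bmod J$ satisfies duality at every share, with spectrum
$$u_k=c-\tfrac12k(k+h^\vee-1).$$

The case $\mathfrak g=\mathfrak{sl}_2$, with $t$ varying, recovers [ZZ].

Finally, let $V$ be a finite-dimensional irreducible $\mathfrak g$-module, on which $w_{\mathfrak g}$ and $c$ act as $w_V$ and $c_V$. Section 6 gives a unique expansion
$$w_V(D_n)=\sum_\mu r_\mu(D)\,(c_V-\mu/2)^n,$$
where $\mu$ runs over the Casimir eigenvalues on $\operatorname{End}V$.

**Theorem E.** The following are equivalent.

1. There are signs $\varepsilon(\mu)$ with $r_\mu(\overline D)=(-1)^d\varepsilon(\mu)r_\mu(D)$ for all shares $D$.
2. Such signs exist for the shares consisting of $d$ pairwise crossing bridges, $d\ge0$.
3. $V$ is self-dual, and the Casimir has no common eigenvalue on $\operatorname{Sym}^2V$ and $\Lambda^2V$.

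These conditions hold for all $V$ if and only if $\mathfrak g=\mathfrak{sl}_2$.

So in higher rank it is necessary to pass to a quotient of $U(\mathfrak g)$, as Theorem D does.

## 2. Duality from quadratic forms over $\mathbb F_2$

Let $E$ be a finite $\mathbb F_2$-vector space with a quadratic form $q$. Its polar form $\langle x,y\rangle=q(x+y)+q(x)+q(y)$ is bilinear and alternating. Let $X\subseteq\{q=1\}$ satisfy
$$x,y\in X,\quad \langle x,y\rangle=1\quad\Longrightarrow\quad x+y\in X. \tag{1}$$
We call $(E,q,X)$ a *sign model*. For $x\in X^{V(G)}$ put $\operatorname{sgn}_G(x)=\prod_{uv\text{ an edge}}(-1)^{\langle x_u,x_v\rangle}$. For $s\in E$, define
$$
Z(G)=\sum_x\operatorname{sgn}_G(x),\qquad
\psi_{G,B}(s)=\sum_{x:\ \sum_{v\in B}x_v=s}\operatorname{sgn}_G(x),\qquad
\lambda(s)=\sum_{y\in X}(-1)^{\langle y,s\rangle}.
$$

**Lemma 1.** $Z$ is a multiplicative 4-invariant, and
$$Z(G_{B,n})=\sum_{s\in E}\psi_{G,B}(s)\lambda(s)^n,\qquad
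\psi_{G^B,B}(s)=(-1)^{|B|+q(s)}\psi_{G,B}(s).$$

*Proof.* Multiplicativity is clear. For the four-term relation at $u,v$, we have
$$Z(G)-Z(G')=2\sum_{x:\ \langle x_u,x_v\rangle=1}\operatorname{sgn}_G(x),$$
and likewise for $\widetilde G$. Let $x^*$ be $x$ with $x_v$ replaced by $x_u+x_v$. By (1), the map $x\mapsto x^*$ is an involution of the summation set. Bilinearity and $\langle x_u,x_u\rangle=0$ give $\operatorname{sgn}_G(x^*)=\operatorname{sgn}_{\widetilde G}(x)$. This proves the relation.

In $G_{B,n}$, summing over the label of each added vertex gives a factor $\lambda(\sum_{v\in B}x_v)$. This proves the first formula. The second follows from
$$q\Big(\sum_{v\in B}x_v\Big)=|B|+\sum_{\{u,v\}\subseteq B}\langle x_u,x_v\rangle ,$$
since toggling all adjacencies inside $B$ adds the last sum to the exponent of $\operatorname{sgn}_G(x)$. ∎

**Proof of Theorem A(1).** Let $E$ consist of the even subsets of $\{1,\dots,N\}$ under symmetric difference, and let $q(s)=|s|/2\bmod2$. Then $\langle s,s'\rangle=|s\cap s'|\bmod 2$. The two-element subsets form a set $X$ satisfying (1), and $Z(G)=P_G(N)$.

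Let $|s|=2k$. Exactly $2k(N-2k)$ elements of $X$ meet $s$ in one point, so
$$\lambda(s)=\lambda_k(N):=\binom N2-4k(N-2k).$$
By symmetry, $\psi_{G,B}(s)$ depends only on $k$ and $N$. Grouping the labellings by the set $\bigcup_vx_v\supseteq s$ gives
$$\psi_{G,B}(s)=p_k^{G,B}(N):=\sum_ja_{k,j}\binom{N-2k}{j}. \tag{2}$$
Here $a_{k,j}$ is the signed number of labellings with $\sum_{v\in B}x_v=\{1,\dots,2k\}$ and $\bigcup_v x_v=\{1,\dots,2k+j\}$. It is independent of $N$ and vanishes for large $j$. Thus $p_k^{G,B}$ is a polynomial, and it is zero for $k>d$. In particular, $P_G=p_0^{G,\varnothing}$ is a polynomial.

For every integer $N\ge0$, Lemma 1 now gives multiplicativity, the four-term relations, and (D) with
$$u_k=\lambda_k(N),\qquad r_k=\binom N{2k}p_k^{G,B}(N). \tag{3}$$
These are polynomial identities in $N$, so they hold identically. ∎

## 3. The oscillator representation

The principle that spinors in negative dimension correspond to oscillators is classical [CK]. We prove the precise statement we need.

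Let $\mathcal A$ be the Weyl algebra on $\xi_i,\partial_i$ for $1\le i\le\ell$, with $[\partial_i,\xi_j]=\delta_{ij}$. Let $(z_\alpha,z^\alpha)$ run over the $2\ell$ pairs $(\partial_i,\xi_i)$ and $(\xi_i,-\partial_i)$. With repeated indices summed,
$$z_\alpha\otimes z^\alpha=-z^\alpha\otimes z_\alpha,\qquad [z^\alpha,z_\beta]=-\delta^\alpha_\beta,\qquad z_\alpha z^\alpha=\ell. \tag{4}$$

Cut a chord diagram $D$ open to a line. Put $z_\alpha$ at the left end and $z^\alpha$ at the right end of each chord, using a separate index for each chord. Multiplying along the line and summing gives an element $y(D)\in\mathcal A$.

Also define
$$Y_D(N)=\sum(-1)^{\#\{\text{crossing pairs of chords of equal colour}\}},$$
where the sum is over all colourings of the chords with $N$ colours. Grouping the colourings by their colour classes shows that $Y_D$ is a polynomial in $N$.

**Lemma 2.** If $D$ has $m$ chords, then $y(D)=(-\tfrac12)^mY_D(-2\ell)$.

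*Proof.* Suppose two neighbouring endpoints belong to different chords $a,b$. Their two possible orders give a diagram $D_\parallel$ in which $a,b$ do not cross and a diagram $D_\times$ in which they do. Form $D_\circ$ by erasing these two endpoints and joining the remaining ends of $a,b$ into one chord.

The new chord crosses precisely those other chords that cross exactly one of $a,b$. Only colourings in which $a,b$ have the same colour contribute to $Y_{D_\parallel}-Y_{D_\times}$. Hence
$$Y_{D_\parallel}-Y_{D_\times}=2Y_{D_\circ}. \tag{5}$$

The two neighbouring endpoints may be one right and one left end, two left ends, or two right ends. In these cases $y(D_\parallel)-y(D_\times)$ has, respectively, the form
$$
z_\alpha\cdots[z^\alpha,z_\beta]\cdots z^\beta,\qquad
[z_\alpha,z_\beta]\cdots z^\beta\cdots z^\alpha,\qquad
z_\alpha\cdots z_\beta\cdots[z^\beta,z^\alpha].
$$
By (4), the first expression equals $-z_\alpha\cdots z^\alpha$. In the other two, apply the first identity of (4) to the index $\alpha$ and then evaluate the commutator. Both become $z^\alpha\cdots z_\alpha=-z_\alpha\cdots z^\alpha$. So in all cases
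$$y(D_\parallel)-y(D_\times)=-y(D_\circ). \tag{6}$$

Now induct on $m$; the case $m=0$ is trivial. By (5), (6) and the induction hypothesis, the difference $y(D)-(-\frac12)^mY_D(-2\ell)$ is unchanged when neighbouring endpoints are swapped. We may therefore assume that some chord has adjacent ends. That chord contributes a factor $\ell$ to $y$ and a factor $-2\ell$ to $Y$. The difference then vanishes by induction. ∎

**Proof of Theorem A(2).** Let $D$ have $m$ chords. For a set $T$ of chords, form $D^T$ by replacing each chord with two nearby copies, which cross each other exactly when the chord lies in $T$.

Suppose the two copies of a chord have colours $i,j$. Summing over whether they cross gives a factor $0$ if $i=j$ and a factor $2$ otherwise. Each two-element set of colours arises in two ways. Therefore
$$\sum_TY_{D^T}(N)=4^mP_G(N).$$
Since $D^T$ has $2m$ chords, Lemma 2 gives
$$\sum_Ty(D^T)=P_G(-2\ell). \tag{7}$$

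The left side of (7) is obtained by placing on each chord of $D$ the tensor
$$\Theta=z_\alpha z_\beta\otimes(z^\alpha z^\beta+z^\beta z^\alpha)=\tfrac12\{z_\alpha,z_\beta\}\otimes\{z^\alpha,z^\beta\}.$$
The anticommutators $\{z_\alpha,z_\beta\}$ span the copy of $\mathfrak{sp}_{2\ell}$ in $\mathcal A$ that defines the oscillator representation. The tensor $z_\alpha\otimes z^\alpha$ is invariant under this Lie algebra. Hence $\Theta$ is invariant too, and is a multiple of $\Omega$.

To find the multiple, note that the elements $h_i=\frac12\{\partial_i,\xi_i\}$ form an orthogonal basis of a Cartan subalgebra. They are coroots of long roots, so $(h_i,h_i)=4$. The Cartan part of $\Omega$ is thus $\frac14\sum h_i\otimes h_i$, whereas that of $\Theta$ is $-4\sum h_i\otimes h_i$. So $\Theta=-16\,\Omega$, and (7) proves the claim. ∎

## 4. Proof of Theorem B

Multiplying an invariant by $\kappa^{|G|}$ preserves multiplicativity and the four-term relations. It also preserves (D), with the spectrum multiplied by $\kappa$.

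**The value $t=-3/16$.** Apply Theorem A(2) to $\mathfrak{sp}_2=\mathfrak{sl}_2$. The one-chord diagram shows that $c$ acts as $-\frac1{16}\binom{-2}{2}=-\frac3{16}$. Thus $f_{-3/16}(G)=(-16)^{-|G|}P_G(-2)$ extends $w|_{c=-3/16}$. Theorem A(1) gives the remaining properties, because
$$-\tfrac1{16}\lambda_k(-2)=-\tfrac3{16}-\tfrac12k(k+1).$$

**The value $t=3/4$.** Put $f_{3/4}(G)=4^{-|G|}P_G(3)$. This is a signed count of 3-colourings; compare [FK].

In the two-dimensional representation we may take the $2x_i$ to be the Pauli matrices, which square to $1$ and anticommute. A labelling of the chords by $\{1,2,3\}$ therefore contributes $4^{-|G|}$, with a factor $-1$ for each crossing pair having different labels. Distinct two-element subsets of $\{1,2,3\}$ meet in one point, so $f_{3/4}$ extends $w|_{c=3/4}$.

At $N=3$, formula (3) gives $r_k=0$ for $k\ge2$. Also $\lambda_0(3)/4=t$ and $\lambda_1(3)/4=t-1$, as required.

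**The value $t=0$.** Put $f_0(G)=P_G(0)$. This is $1$ on the empty graph and $0$ on all other graphs, as is $w|_{c=0}$ on circle graphs. In (3) we have $r_k=0$ for $k\ge1$ and $\lambda_0(0)=0$.

**The value $t=2$.** Let $A$ be the adjacency matrix of $G$ over $\mathbb F_2$, and let $1_T$ be the diagonal indicator matrix of $T\subseteq V(G)$. We use the known invariant (see [Me])
$$F_G(M)=\sum_{T\subseteq V(G)}(-1)^{|T|}M^{\operatorname{corank}(A+1_T)},\qquad f_2(G)=F_G(3).$$

In the three-dimensional representation, $\sum_a(x_a)_{ij}(x_a)_{kl}=\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}$. So each chord is replaced by an untwisted band minus a twisted band, and each resulting circle contributes $3$ to the trace. If $T$ is the set of twisted bands, the number of circles is $1+\operatorname{corank}(A+1_T)$, by the circuit-nullity formula [Me, Tr]. Thus $f_2$ extends $w|_{c=2}$.

To prove duality, take the sign model
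$$E=\mathbb F_2^m\oplus\mathbb F_2^m,\qquad q(y,z)=y\cdot z,\qquad X=\{q=1\},$$
and put $M=2^m$ with $m\ge2$. The indicator function of $X$ is $(1-(-1)^q)/2$. Expand it at each vertex, and use
$$\sum_{y,z\in\mathbb F_2^{V(G)}}(-1)^{y^{\mathsf T}(A+1_T)z}=2^{|G|+\operatorname{corank}(A+1_T)}$$
in each of the $m$ coordinates. The result is $F_G(M)=(2/M)^{|G|}Z(G)$. As this holds for infinitely many $M$, the polynomial $F$ is a multiplicative 4-invariant.

Since $\sum_{x\in E}(-1)^{q(x)+\langle x,s\rangle}=(-1)^{q(s)}M$, we have
$$(2/M)\lambda(s)=M\delta_{s,0}-(-1)^{q(s)}. \tag{8}$$
Put $E_0=\{0\}$, $E_1=X$ and $E_2=\{s\ne0:q(s)=0\}$. On these sets, (8) takes the values $M-1$, $1$ and $-1$, and $q\equiv k \pmod 2$ on $E_k$. By Lemma 1, $F(M)$ satisfies (D) with spectrum $(M-1,1,-1)$ and coefficients
$$\rho_k^{G,B}(M)=(2/M)^{|G|}\sum_{s\in E_k}\psi_{G,B}(s),\qquad k=0,1,2. \tag{9}$$
These vanish for $k>d$, and we set all coefficients with $k\geq3$ equal to zero.

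The first identity in (D) for $n=0,1,2$ determines the $\rho_k$ through a Vandermonde system with determinant $\pm2M(M-2)$. So the $\rho_k$ are rational functions of $M$ that are regular at $M=3$. Both identities in (D) hold for infinitely many $M$, and hence at $M=3$. There the spectrum is $(2,1,-1)$, which equals $2-k(k+1)/2$ for $k=0,1,2$. ∎

## 5. Proof of Theorem C

Let $\mathcal G$ be the free $\mathbb Q[c]$-module on isomorphism classes of graphs. It is an algebra under disjoint union, with the empty graph as unit. Define a linear involution by $\tau G=(-1)^{|G|}\overline G$. The join of two graphs is then
$$G\vee H=\tau(\tau G\cdot\tau H).$$
Permutation graphs are closed under induced subgraphs, disjoint unions and complements. They therefore span a $\tau$-stable subalgebra $\mathcal P$, on which $w$ is defined.

For $t\in\Sigma$, extend $f_t$ to $\mathcal G$ by sending $c$ to $t$. Let $\mathcal N_t$ consist of all $x\in\mathcal G$ such that $f_t(\Phi x)=0$ for every composition $\Phi$, possibly empty, of $\tau$ and multiplications by graphs. This is a $\tau$-stable ideal containing $c-t$. The ideal $\mathcal N_0$ also contains every nonempty graph.

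**Lemma 3.** Modulo $\mathcal N_t$, every graph $G$ is a rational linear combination of the edgeless graphs $I_j$ with $j\le\max(|G|,2)$.

*Proof.* Fix a sign model and a constant $\kappa\neq0$. Put $\Psi_G=\kappa^{|G|}\psi_{G,V(G)}$ and extend $\Psi$ linearly. Then:

- $\Psi_{G\cdot H}$ is the convolution of $\Psi_G$ and $\Psi_H$ on $E$;
- $\Psi_{\tau G}=(-1)^q\,\Psi_G$, by Lemma 1;
- $\sum_s\Psi_G(s)=\kappa^{|G|}Z(G)$.

Consequently, if $\Psi_x=0$, then the rescaled invariant $G\mapsto\kappa^{|G|}Z(G)$ vanishes on every $\Phi x$.

For $t=0,\frac34,-\frac3{16}$, use the model for $P$ with $\kappa=1,\frac14,-\frac1{16}$ respectively. By (2), the function $\Psi_G$ is described by the polynomials $\kappa^{|G|}p_k^{G,V(G)}(N)$ with $k\le|G|$. For $I_j$, the polynomials $p_k$ vanish when $k>j$, and $p_j=(2j)!/2^j$ is a nonzero constant. By triangularity, there are $a_j\in\mathbb Q[N]$ such that
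$$x(N)=G-\sum_{j\le|G|}a_j(N)I_j$$
has $\Psi_{x(N)}=0$ for all large $N$. For fixed $\Phi$, the value of the rescaled invariant on $\Phi x(N)$ is a polynomial in $N$, so it vanishes identically. Now specialize to $N=0,3,-2$ respectively.

For $t=2$, use the model for $F$ with $\kappa=2/M$. By Witt's theorem, $E_0,E_1,E_2$ are the orbits of the orthogonal group of $q$. So $\Psi_G$ is determined by the three numbers (9), with $B=V(G)$. For $I_0,I_1,I_2$ these numbers form a triangular matrix with diagonal
$$1,\qquad M-1,\qquad \frac{(M-1)(M+2)(M-2)}{2M}.$$
Indeed, $|E_1|=M(M-1)/2$ and $|E_2|=(M-1)(M+2)/2$. Moreover, each $s\in E_2$ is an ordered sum of two elements of $X$ in $(\lambda(0)+\lambda(s))/2=M(M-2)/4$ ways.

The diagonal is nonzero at $M=3$. Hence there are rational functions $a_j(M)$, regular at $3$, such that $\Psi$ vanishes on $G-\sum_{j\le2}a_j(M)I_j$ for all $M=2^m\ge4$. Specialize to $M=3$ as before. ∎

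**Lemma 4.** There is a $\mathbb Q[c]$-algebra homomorphism $\pi:\mathcal G\to\mathcal P$ that commutes with $\tau$, fixes $\mathcal P$ pointwise, and has the following properties.

- (a) $\pi(G)$ involves only graphs with at most $|G|$ vertices.
- (b) $\pi(G)\equiv G\pmod{\mathcal N_t}$ for every $t\in\Sigma$.
- (c) $w(\pi(G))=w(G)$ for every circle graph $G$.

*Proof.* Call a nonempty graph an *atom* if it and its complement are both connected. For permutation atoms, put $\pi(G)=G$.

From each complementary pair of the remaining atoms, choose one graph $G$. Note that $|G|\ge2$. Lemma 3 and Lagrange interpolation in $c$ give an element $y\in\mathcal P$ with $y\equiv G\pmod{\mathcal N_t}$ for all four values of $t$. It involves only graphs with at most $|G|$ vertices.

Put $\delta=w(G)-w(y)$ if $G$ is a circle graph, and $\delta=0$ otherwise. Put $\delta'=w(\tau G)-w(\tau y)$ if $\overline G$ is a circle graph, and $\delta'=0$ otherwise. Since $f_t$ extends $w|_{c=t}$, both polynomials vanish on $\Sigma$. In particular they are divisible by $c$, so we may set
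$$z=y+\frac{\delta}{2c}(c+I_1)+\frac{\delta'}{2c}(c-I_1)\in\mathcal P.$$
From $w(I_1)=c$ and $\tau I_1=-I_1$ we get
$$w(z)=w(y)+\delta,\qquad w(\tau z)=w(\tau y)+\delta'.$$
Also $z-y\in\mathcal N_t$ for every $t\in\Sigma$. For $t\neq0$ this holds because $\delta/c$ and $\delta'/c$ vanish at $t$. For $t=0$ it holds because $c$ and $I_1$ lie in $\mathcal N_0$.

If $G\not\cong\overline G$, define $\pi(G)=z$ and $\pi(\tau G)=\tau z$. Otherwise $\tau G=\epsilon G$ with $\epsilon=\pm1$, and we define $\pi(G)=(z+\epsilon\tau z)/2$. On atoms, $\pi$ now commutes with $\tau$ and satisfies (a)–(c).

Every other nonempty graph is either disconnected or has disconnected complement, but not both. Put $\pi(1)=1$ and proceed by induction on $|G|$. If $G$ is disconnected, let $\pi(G)$ be the product of the values on its components. If $\overline G$ is disconnected, let $\pi(G)=\tau\pi(\tau G)$.

The resulting map is multiplicative and commutes with $\tau$. By induction it fixes permutation graphs and satisfies (a) and (b).

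Property (c) for disconnected graphs follows from multiplicativity. A circle graph with disconnected complement is a join $G_1\vee G_2$ of nonempty graphs. It contains $(G_1,1)$ and $(G_2,1)$ as induced subgraphs, so $G_1$ and $G_2$ are permutation graphs. Their join is then a permutation graph, and $\pi$ fixes it. ∎

Set $W=w\circ\pi$. This invariant is multiplicative. Parts 1 and 3 of Theorem C follow from (c) and (b).

By [ZZ] and linearity, every $x\in\mathcal P$ satisfies
$$w(x\vee I_n)=\sum_kr_k(x)\big(c-\tfrac12k(k+1)\big)^n,\qquad r_k(\tau x)=(-1)^kr_k(x).$$
The map $\pi$ preserves joins and fixes $I_n$, so
$$W(G\vee I_n)=w(\pi(G)\vee I_n),\qquad W(\overline G\vee I_n)=(-1)^{|G|}\,w(\tau\pi(G)\vee I_n).$$
Taking $x=\pi(G)$ proves part 2. The bound $k\le|G|$ follows from (a). ∎

## 6. Other Lie algebras

On $U(\mathfrak g)$, put $L(a)=\sum x_iax_i$. Let $C(a)=\sum[x_i,[x_i,a]]$ be the Casimir of the adjoint action. Expanding the commutators gives $L=c-C/2$. The map $S$ commutes with the adjoint action.

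Label the $d$ bridges of a share $D$ by $\mathbf i=(i_1,\dots,i_d)$. Let $a_{\mathbf i}$ and $b_{\mathbf i}$ be the products along the two arcs, with the labels of all other chords summed. The assignments $x_{i_1}\otimes\dots\otimes x_{i_d}\mapsto a_{\mathbf i}$ and $x_{i_1}\otimes\dots\otimes x_{i_d}\mapsto b_{\mathbf i}$ are $\mathfrak g$-module maps $\mathfrak g^{\otimes d}\to U(\mathfrak g)$.

The number of endpoints on the first arc has the parity of $d$. Reversing that arc therefore replaces $a_{\mathbf i}$ by $(-1)^dS(a_{\mathbf i})$. Hence
$$
w_{\mathfrak g}(D_n)=\sum_{\mathbf i}L^n(a_{\mathbf i})\,b_{\mathbf i},\qquad
w_{\mathfrak g}(\overline D_n)=(-1)^d\sum_{\mathbf i}L^n(Sa_{\mathbf i})\,b_{\mathbf i}. \tag{10}
$$

**Proof of Theorem D.** Write $U(\mathfrak g)/J=\bigoplus H_k$ with $H_k\cong V_{k\theta}$. Let $e_\theta$ be a highest root vector. The symbol of $e_\theta^k$ does not vanish on the minimal orbit, so $e_\theta^k$ is nonzero modulo $J$. It is thus a highest weight vector of $H_k$.

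It follows that $S$ acts on $H_k$ as $(-1)^k$. The operator $C$ acts there as $(k\theta,k\theta+2\rho)=k(k+h^\vee-1)$, where $\rho$ is the half-sum of the positive roots. So $L$ acts on $H_k$ as $u_k$.

Let $a_{\mathbf i}^{(k)}$ be the $H_k$-component of $a_{\mathbf i}$. It vanishes for $k>d$, because then $k\theta$ is not a weight of $\mathfrak g^{\otimes d}$. The element $r_k=\sum_{\mathbf i}a_{\mathbf i}^{(k)}b_{\mathbf i}$ is invariant, hence scalar. With these $r_k$, formula (10) becomes (D). ∎

**Proof of Theorem E.** Let $v=\dim V$. Let $\Pi_\mu$ be the projection of $\operatorname{End}V$ onto the $\mu$-eigenspace $\mathcal E_\mu$ of $C$. Define a linear form on $\operatorname{End}V\otimes\operatorname{End}V$ by
$$r_\mu(a\otimes b)=v^{-1}\operatorname{tr}(\Pi_\mu(a)b).$$
By (10), the expansion of $w_V(D_n)$ stated in the introduction holds with $r_\mu(D)=r_\mu(\sum a_{\mathbf i}\otimes b_{\mathbf i})$. It is unique because the numbers $c_V-\mu/2$ are distinct.

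Suppose $V$ is self-dual, with invariant bilinear form $\beta$. Then $S$ induces the $\beta$-adjoint $a\mapsto a^\dagger$ on $\operatorname{End}V$. Under $\operatorname{End}V\cong V\otimes V$, this is the flip up to an overall sign. So condition 3 says that $V$ is self-dual and $\dagger$ acts by a single sign on each $\mathcal E_\mu$. By (10), condition 3 implies condition 1, which clearly implies condition 2.

Now assume condition 2. The share $D$ with $d$ pairwise crossing bridges has tensor $\Omega^d$. Since $\Pi_0(a)=v^{-1}\operatorname{tr}(a)\,\mathrm{id}$,
$$r_0(D)=v^{-2}\operatorname{tr}_{V\otimes V}\Omega^d,\qquad
(-1)^dr_0(\overline D)=v^{-2}\operatorname{tr}_{V^*\otimes V}\Omega^d .$$
The case $d=0$ gives $\varepsilon(0)=1$. Thus $\Omega$ has the same spectrum on $V\otimes V$ as on $V^*\otimes V$, and so does the Casimir $2c_V+2\Omega$. The Casimir has eigenvalue $0$ on $V^*\otimes V$, and it vanishes only on trivial constituents. Hence $V\otimes V$ contains an invariant vector, and $V$ is self-dual.

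By linearity, condition 2 now gives
$$r_\mu\big((\dagger\otimes1)T\big)=\varepsilon(\mu)\,r_\mu(T) \tag{11}$$
for every polynomial $T$ in $\Omega\in\operatorname{End}(V\otimes V)$.

Let $\sigma=\sum e_{ij}\otimes e_{ji}$ be the flip, and take $T=(\dagger\otimes1)\sigma$. For $x,y,z\in V$,
$$(\beta(z,\cdot)\otimes1)\,T(x\otimes y)=\sum_{i,j}\beta(e_{ij}z,x)\,e_{ji}y=\beta(y,x)\,z.$$
So $T$ is a $\mathfrak g$-endomorphism of rank one. It is therefore a multiple of the projection onto the invariant line. That line is the full $0$-eigenspace of the Casimir, so $T$ is a polynomial in $\Omega$.

Every linear operator $R$ on $\operatorname{End}V$ satisfies $\sum\operatorname{tr}(R(e_{ij})e_{ji})=\operatorname{Tr}R$. Hence (11) for this $T$ reads
$$\dim\mathcal E_\mu=\varepsilon(\mu)\operatorname{Tr}(\dagger|_{\mathcal E_\mu}).$$
Since $\dagger$ is an involution, it must act on $\mathcal E_\mu$ as $\varepsilon(\mu)$. This proves condition 3.

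For $\mathfrak{sl}_2$, condition 3 holds for every $V$ by the Clebsch–Gordan formula. If $\mathfrak g$ has rank at least two, choose adjacent simple roots $\alpha,\gamma$ and take $V=V_\rho$. For regular dominant $\lambda$, the weights $\lambda,\ \lambda-\alpha,\ \lambda-\gamma,\ \lambda-\alpha-\gamma$ have multiplicities $1,1,1,2$ in $V_\lambda$. So the weights
$$2\rho,\quad2\rho-\alpha,\quad2\rho-\gamma,\quad2\rho-\alpha-\gamma$$
have multiplicities $1,1,1,3$ in $\operatorname{Sym}^2V$ and $0,1,1,3$ in $\Lambda^2V$.

Remove $V_{2\rho}$ from the first module, and remove $V_{2\rho-\alpha}\oplus V_{2\rho-\gamma}$ from the second. In both cases the remaining multiplicities are $0,0,0,1$. Both modules therefore contain $V_{2\rho-\alpha-\gamma}$, and condition 3 fails. ∎
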